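\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exam}[lem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\bT}{\mathbf T}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\bw}{\mathbf w}
\newcommand{\cH}{\mathcal H}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Highest weights for split affine QSP]{Highest weights and a subrepresentation theorem for split affine quantum symmetric pairs}
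\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\U,\Ui)$ be a split quantum symmetric pair of arbitrary untwisted affine type. We prove that the boundary $q$-character of every finite dimensional simple $\Ui$-module has a unique highest weight. We classify, node by node, the simple integral modules whose highest weight is antidominant. Here integrality is a condition on the spectra of the Drinfeld generators. As an application, we show that a simple $\Ui$-module occurs in a tensor product of fundamental $\U$-modules if and only if it is integral, and that it is then a quotient of a tensor product of two simple $\U$-modules. This is a higher rank analogue of a theorem of Ito and Terwilliger on the $q$-Onsager algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finite dimensional representation theory of a quantum loop algebra $\U=U_q(L\g)$ starts from three facts \cite{CP91,CP94}. Every simple module has a highest $\ell$-weight. Simple modules are classified by independent rank one data, namely one Drinfeld polynomial for each node. Finally, every simple module occurs in a tensor product of fundamental modules. The theory of $q$-characters \cite{FR} is built on these facts, and all three come from the triangular decomposition in Drinfeld's presentation.

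Let $\Ui\subset\U$ be the coideal subalgebra of split type \cite{Ko14}. It has a Drinfeld-type presentation, due to Lu--Wang \cite{LW} and Zhang \cite{Zh22}, with commuting series $\Theta_i(z)$. Li and Prze\'zdziecki \cite{LP24}, following \cite{Pr}, used the spectra of these series to define boundary $q$-characters. In classical types, they showed that the boundary $q$-character of a restricted $\U$-module is a Laurent polynomial in certain variables $\bY_{i,a}$. However, the presentation of $\Ui$ has a single current for each node, which plays the role of both the raising and the lowering current. It therefore gives no triangular decomposition, and leaves three questions open. Does a simple $\Ui$-module have a highest weight? Can simple modules be classified by rank one data? Which of them come from $\U$?

For $\g=\mathfrak{sl}_2$, the algebra $\Ui$ is the $q$-Onsager algebra, and the last question was answered by Ito and Terwilliger \cite{IT}. In higher rank, a highest weight property was found in \cite{LP25} for evaluation modules of type $\mathsf{AI}$, by a computation in Gelfand--Tsetlin bases. In this paper we address the three questions for every simple Lie algebra $\g$.

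Our results are phrased in terms of strings $S=\{a,q_i^2a,\dots,q_i^{2k-2}a\}$. We call a string negative, symmetric or positive according to the position of its centre relative to the involution $a\mapsto a^{-1}$. Each string defines a monomial $\bA_S$ in the boundary analogues of the simple $\ell$-roots. Precise definitions are in \S\ref{sec:prelim}. All modules in this paper are finite dimensional.

\begin{main}\label{thmA}
Every simple $\Ui$-module $M$ has a unique weight $m$, the \emph{highest weight}, such that all other weights of $M$ have the form $m\bA_{S_1}\cdots\bA_{S_k}$ with negative strings $S_1,\dots,S_k$. The endomorphisms of the weight space $M_m$ are spanned by ordered products of operators coming from the rank one subalgebras $\Ui_{[i]}$ and from the Drinfeld--Cartan subalgebra.
\end{main}

In contrast to the case of $\U$, the space $M_m$ need not be a line, and $m$ does not determine $M$ (Example \ref{exam}). Nevertheless, Drinfeld's classification has an exact analogue in a large range. Call $M$ \emph{integral} if its weights are monomials in the $\bY_{i,a}$, and the generators $A_{i,0},A_{i,-1}$ have $q$-integer eigenvalues, up to a fixed normalization. Call a monomial \emph{antidominant} if it contains no positive power of the variables $\bY_{i,\pm q_i^k}$ with $k\geq0$. There is no condition at other spectral parameters.

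\begin{main}\label{thmB}
Let $m=(m_i)$ be an antidominant monomial. The map
\[
M\longmapsto\bigl(\Ui_{[i]}\,M_m\bigr)_{i\in\I_0}
\]
is a bijection from simple integral $\Ui$-modules of highest weight $m$ to tuples of simple integral $\Ui_{[i]}$-modules of highest weights $m_i$. Each such $M$ satisfies $\dim M_m=1$, is the unique simple quotient of the restriction of a simple $\U$-module, and is distinguished from the others by its boundary $q$-character.
\end{main}

Every simple integral module can be moved into this range by tensoring with a $\U$-module. This leads to our main result, which is a converse to the description of restricted modules in \cite{LP24}.

\begin{main}\label{thmC}
The following conditions on a simple $\Ui$-module $M$ are equivalent:
\begin{enumerate}
\item $M$ is integral;
\item $M$ is a quotient of $V_1\otimes V_2$, for some simple $\U$-modules $V_1,V_2$;
\item $M$ is a submodule of a $\U$-module;
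\item $M$ is a composition factor of a tensor product of fundamental $\U$-modules.
\end{enumerate}
\end{main}

These results fall short of a classification of all simple modules in two respects. Integral modules whose highest weight is not antidominant are realized by Theorem \ref{thmC}, but not parametrized. Non-integral modules, such as spinor modules, are covered only by Theorem \ref{thmA}.

\subsection{Proof strategy}
The argument is the same in all types, and has four steps.

\emph{Step 1: extract strings.} On a finite dimensional module, each current is a finite sum of pieces supported at points of $\C^\times$. We call these pieces letters. In \S\ref{sec:strings} we show that the outermost letter of a word can be moved to one end of the word, at the cost of dragging a string along with it. The complicated lower order terms of the Serre relations play no role.

\emph{Step 2: factorize the action on the highest weight space.} In \S\ref{sec:hw} we deduce that only symmetric strings act on the highest weight space, and that they can be sorted by node. This is our substitute for the triangular decomposition.

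\emph{Step 3: reduce to rank one.} In \S\ref{sec:rank1} we use the theorem of Ito and Terwilliger to show that, in rank one, an antidominant highest weight has multiplicity one. In \S\ref{sec:class} an induction on the set of nodes, in the style of Lie's theorem, extends this to all ranks.

\emph{Step 4: translate.} Given a simple integral module $M$, we find in \S\ref{sec:sub} a $\U$-module $V$ such that all simple submodules of $M\otimes V$ have antidominant highest weight. Theorem \ref{thmC} then follows by adjunction.

\subsection{Related work}
Steps 2--4 use the compatibility of the Drinfeld presentations of $\U$ and $\Ui$, established in classical types in \cite{Pr,LP24}. We need it in all types and for the coaction, so in \S\ref{sec:comp} we derive it from the intertwining theorem of Wang and Zhang \cite{WZ,Zh23}. The use of strings is modelled on the specialization arguments for shuffle algebras in \cite{FO,Ne}. Step 4 is an analogue of the Jantzen--Zuckerman translation principle, and Theorem \ref{thmC} is named after Casselman's theorem for real groups.

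Highest weight theories based on reflection equation presentations exist for twisted Yangians \cite{Mo} and for symplectic twisted $q$-Yangians \cite{GM}. They rely on a finite type Cartan subalgebra, whereas the split coideal $\Ui$ contains no nontrivial element of the torus of $\U$. Integrable modules over coideal subalgebras are studied from another point of view in \cite{Wa}. For recent work on boundary $q$-characters and $K$-matrices, see \cite{AV,ALPV,BG}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q\in\C^\times$ is not a root of unity, and $\U$-modules are of type 1.

\subsection{Quantum loop algebras}
Let $\I_0$ be the set of nodes of $\g$, and $\I=\I_0\cup\{0\}$. Put $b_{ij}=(\alpha_i,\alpha_j)$, where short roots have square length $2$. Let $d_i=b_{ii}/2$ and $q_i=q^{d_i}$. For adjacent $i,j\in\I_0$, we have $b_{ij}=-\max(d_i,d_j)$.

We follow the conventions of \cite{LP24}. The algebra $\U$ has Chevalley generators $E_i,F_i,K_i^{\pm1}$ $(i\in\I)$, with
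\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,
\]
and Drinfeld generators $x^\pm_{i,r}$, $h_{i,r}$, $\phi_i^\pm(z)$ $(i\in\I_0)$. It is graded by the affine root lattice. The image of an affine degree in the root lattice $Q$ of $\g$ is simply called the \emph{degree}. Let $Q_+\subset Q$ be the positive cone.

Let $T_w$ be Lusztig's automorphisms, for $w$ in the extended affine Weyl group. Let $\omega_i$ be the translation with $\omega_i(\alpha_j)=\alpha_j-\delta_{ij}\delta$, and $\omega_i'=\omega_is_i$. Then $x^-_{i,r}=o(i)^rT_{\omega_i}^r(F_i)$ for suitable signs $o(i)$, and the Drinfeld generators at node $i$ generate a subalgebra $\U_{[i]}\cong U_{q_i}(L\mathfrak{sl}_2)$ \cite{Be}.

A \emph{string} at node $i$ is a set $S=\{a,q_i^2a,\dots,q_i^{2k-2}a\}$ with $k\geq1$. It \emph{starts} at $a$, \emph{ends} at $q_i^{2k-2}a$, and has \emph{centre} $q_i^{k-1}a$. For a finite multiset $\bS$ of strings, let $V(\bS)$ be the simple $\U$-module generated by a highest weight vector $v$ on which $\phi_i^\pm(z)$ acts by the expansion of
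\[
\prod_{S\in\bS\text{ at node }i}\ \prod_{a\in S}q_i\,\frac{1-q_i^{-2}a^{-1}z}{1-a^{-1}z}.
\]
The $\U_{[i]}$-module $\U_{[i]}v$ is simple \cite{CP94}.

For $\g=\mathfrak{sl}_2$, write $V_a=V(\{a\})$. We will use the following facts \cite{CP91,FR}. The module $V(\bS)$ is a subquotient of $\bigotimes_{S\in\bS}V(S)$. The $\ell$-weight spaces of $V(S)$ are lines, indexed by the initial segments of $S$. If $S$ and $S'$ are \emph{linked}, i.e., $S\cup S'$ is a string properly containing both, then $V(S)\otimes V(S')$ is reducible. The Grothendieck ring is the polynomial ring in the $[V_a]$, and $[V(S)]$ is the tridiagonal determinant with diagonal $([V_a])_{a\in S}$ and neighbouring entries $1$.

\subsection{Quantum symmetric pairs of split affine type}
Let $\Ui\subset\U$ be the subalgebra generated by
\[
B_i=F_i-q_i^{-2}E_iK_i^{-1}\quad(i\in\I),\qquad\text{so that}\quad \Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes B_i.
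\]
This is the case $\mathbb K_i=1$, $\mathbf s=0$ of \cite{LP24}. Other values of the $\mathbb K_i$ give subalgebras which differ from this one by a Hopf automorphism of $\U$. If $M$ is a $\Ui$-module and $V$ is a $\U$-module, then $M\otimes V$ is a $\Ui$-module.

Let $\bT_w$ denote the braid group action on $\Ui$. By \cite{LW,Zh22}, the algebra $\Ui$ is generated by the elements $A_{i,r}=o(i)^r\bT_{\omega_i}^{-r}(B_i)$ $(i\in\I_0,\,r\in\Z)$ and commuting elements $H_{i,k}$ $(k\geq1)$. The automorphism $\bT_{\omega_j}$ fixes all $H_{i,k}$, and fixes $A_{i,r}$ for $i\neq j$. Let $\cH$ be the subalgebra generated by the $H_{i,k}$, and set
\[
\Theta_i(z)=\frac{1-q_i^{-2}z^2}{1-z^2}\exp\Bigl((q_i-q_i^{-1})\sum_{k\geq1}H_{i,k}z^k\Bigr),\qquad
\sum_{k}\vartheta_{i,k}z^k=(z^{-1}-z)\Theta_i(z).
\]
The series $\Theta_i(z)$ is denoted $\grave\Theta_i(z)$ in \cite{LP24}.

It is convenient to write the relations using test functions. Define $A_{i_1}\cdots A_{i_k}[f]$, for a Laurent polynomial $f$, by linear extension of $t_1^{r_1}\cdots t_k^{r_k}\mapsto A_{i_1,r_1}\cdots A_{i_k,r_k}$. The generators $A_{i,r}$ and $A_{j,s}$ commute if $b_{ij}=0$. Moreover,
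\begin{align}
[H_{i,k},A_j[f]]&=\frac{q^{kb_{ij}}-q^{-kb_{ij}}}{k(q_i-q_i^{-1})}\,A_j[(t^k-t^{-k})f],\label{HA}\\
A_iA_j[(t_1-q^{b_{ij}}t_2)t_1^rt_2^s]&=-A_jA_i[(t_1-q^{b_{ij}}t_2)t_1^st_2^r]\qquad(i\neq j),\label{AiAj}\\
A_iA_i[(t_1-q_i^2t_2)(t_1^rt_2^s+t_1^st_2^r)]&=-(q_i-q_i^{-1})^{-1}(\vartheta_{i,r-s}+\vartheta_{i,s-r}).\label{AiAi}
\end{align}
We need only a weak form of the Serre relations. Let $i,j$ be adjacent and $n=1-b_{ij}/d_i$. Applying powers of $\bT_{\omega_j}$ to the relation between $B_i$ and $B_j$, we find that
\begin{equation}\label{Serre}
\sum_{r=0}^n(-1)^r\genfrac{[}{]}{0pt}{}{n}{r}_{q_i}A_{i,0}^{n-r}\,A_j[g]\,A_{i,0}^{r}
\end{equation}
is a linear combination of shorter products of $A_{i,0}$ and $A_j[g]$.

The subalgebra $\Ui_{[i]}$ generated by $A_{i,0}=B_i$ and $A_{i,-1}=\pm\bT_{\omega_i'}(B_i)$ is a $q_i$-Onsager algebra, and contains all $A_{i,r}$ and $H_{i,k}$. Let
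\[
\Delta_{[i]}\colon\Ui_{[i]}\to\Ui_{[i]}\otimes\U_{[i]}
\]
be its rank one coaction. It is not the restriction of $\Delta$.

\subsection{Boundary $q$-characters}\label{subsec:qchar}
Let $M=\bigoplus_mM_m$ be the decomposition of a $\Ui$-module into generalized eigenspaces of $\cH$. Here $m=(m_i(z))_{i\in\I_0}$ lists the eigenvalues of the $\Theta_i(z)$. We call $m$ a \emph{weight} of $M$ if $M_m\neq0$. The \emph{boundary $q$-character} of $M$ is the formal sum $\sum_m(\dim M_m)\,m$. Put $\br a=(1-az)(1-a^{-1}z)$, and define tuples $\bY_{j,a}$ and $\bA_{j,a}$ by
\[
(\bY_{j,a})_i=\Bigl(\frac{\br{q_j^2a}}{\br a}\Bigr)^{\delta_{ij}},\qquad
(\bA_{j,a})_i=\frac{\br{q^{-b_{ij}}a}}{\br{q^{b_{ij}}a}}.
\]
Up to a change of spectral parameter, these are the images of the variables $Y_{j,a}$ and $A_{j,a}^{-1}$ of \cite{FR} under $\Psi(z)\mapsto\Psi(z)\Psi(z^{-1})$. In particular, $\bA_{j,a}$ is a monomial in the $\bY$'s. For a string $S$ at node $i$, put $\bY_S=\prod_{a\in S}\bY_{i,a}$ and $\bA_S=\prod_{a\in S}\bA_{i,a}$.

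The matrices $(q^{kb_{ij}}-q^{-kb_{ij}})_{i,j}$ are invertible for $k\geq1$. Taking logarithms, we get
\begin{equation}\label{neutral}
\prod_{i,a}\bA_{i,a}^{n_{i,a}}=1\quad\Longleftrightarrow\quad n_{i,a}=n_{i,a^{-1}}\text{ for all }i,a.
\end{equation}
Fix a function $\ell\colon\C^\times\to\frac14\Z$ such that
\[
\ell(qa)=\ell(a)+1,\qquad \ell(a^{-1})=-\ell(a),\qquad \ell(a)=0\iff a=\pm1.
\]
To construct one, put $\ell(a)=k/2$ if $a^2=q^k$. The other $q^\Z$-orbits come in pairs exchanged by inversion, and we give the two members of a pair values in $\frac14+\Z$ and $-\frac14+\Z$. By \eqref{neutral}, the rule $\hgt\bA_{i,a}=\ell(a)$ defines a homomorphism, the \emph{height}, on the group generated by the $\bA_{i,a}$.

A string $S$ with centre $c$ is \emph{negative}, \emph{symmetric} or \emph{positive} if $\ell(c)<0$, $\ell(c)=0$ or $\ell(c)>0$, respectively. We have $\hgt\bA_S=|S|\,\ell(c)$. If $S$ is symmetric, then $S=S^{-1}$ and $\bA_S=1$.

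The only relations between the $\bY$'s are $\bY_{i,a}\bY_{i,q_i^{-2}a^{-1}}=1$ and $\bY_{i,\pm q_i^{-1}}=1$. Hence the $\bY_{i,a}$ with $\ell(a)>-d_i$ form a basis of the group of monomials. Exponents always refer to this basis.

\begin{defi}
A monomial in the $\bY_{i,a}$ is \emph{antidominant} if the exponent of $\bY_{i,\pm q_i^k}$ is nonpositive for all $i\in\I_0$ and $k\geq0$. A $\Ui$-module is \emph{integral} if its weights are monomials in the $\bY_{i,a}$, and all eigenvalues of $A_{i,0}$ and $A_{i,-1}$ have the form $\varkappa_i[k]_{q_i}$ with $k\in\Z$, where $\varkappa_i^2=-q_i^{-1}$.
\end{defi}

\section{Compatibility with the coproduct}\label{sec:comp}

By the degree of an element of $\Ui\otimes\U$ we mean its degree in the second factor. Part (3) of the next proposition is due to Prze\'zdziecki \cite{Pr} in type $\mathsf A$, and to Li--Prze\'zdziecki \cite{LP24} in types $\mathsf B,\mathsf C,\mathsf D$. We will use its rank one case \cite[Theorem 7.5]{Pr}.

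\begin{pro}\label{pro:comp}
Let $i\in\I_0$.
\begin{enumerate}
\item Let $b\in\Ui_{[i]}$. In every degree occurring in $\Delta(b)-\Delta_{[i]}(b)$, the coefficients of the $\alpha_j$ with $j\neq i$ are nonnegative and not all zero.
\item For $k\geq0$, all degrees in $\Delta(A_{i,-k})-1\otimes x^-_{i,k}$ lie in $Q_+$.
\item All degrees in $\Delta(\Theta_i(z))-\Theta_i(z)\otimes\phi_i^-(z^{-1})\phi_i^+(z)$ lie in $Q_+\setminus\{0\}$.
\end{enumerate}
\end{pro}

\begin{proof}
For $j\in\I$, let $\Upsilon_j\in1+E_j\C[[E_j]]$ be the rank one quasi $K$-matrix, and let $R_j=1+\sum_{k\geq1}c_kF_j^k\otimes E_j^k$ be the rank one quasi $R$-matrix. We use three known facts:
\begin{itemize}
\item $\bT_j^{-1}(b)=\Upsilon_jT_j^{-1}(b)\Upsilon_j^{-1}$ for $b\in\Ui$, by \cite{WZ,Zh23};
\item $\Delta T_j^{-1}(u)=R_j\,(T_j^{-1}\otimes T_j^{-1})(\Delta u)\,R_j^{-1}$ for $u\in\U$, by \cite[\S37.3]{Lu};
\item $\Delta(\Upsilon_j)R_j(\Upsilon_j^{-1}\otimes1)\in1+\prod_{k\geq1}\C[B_j]\otimes E_j^k$, by \cite{BW,Ko20}.
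\end{itemize}
Thus $\Delta\bT_j^{-1}$ and $(\bT_j^{-1}\otimes T_j^{-1})\Delta$ differ by conjugation by the last element. Diagram automorphisms commute with $\Delta$. By induction on the length of $w$, we obtain
\begin{equation}\label{Xi}
\Delta(\bT_wb)=\Xi_w\,(\bT_w\otimes T_w)(\Delta b)\,\Xi_w^{-1},
\end{equation}
where $\Xi_w-1$ is a formal sum of elements of $\Ui\otimes\U$ whose affine degrees are nonempty sums of roots $-\beta$ with $\beta>0>w^{-1}\beta$.

For $w=\omega_i^k$, the images of these roots $-\beta$ in $Q$ are positive roots $\alpha\geq\alpha_i$. For $w=\omega_i'$, they are moreover different from $\alpha_i$. Part (1) is clear for $b=B_i$. For $b=\bT_{\omega_i'}(B_i)$ it follows from \eqref{Xi}, since $(\bT_{\omega_i'}\otimes T_{\omega_i'})\Delta(B_i)=\Delta_{[i]}(b)$. These two elements generate $\Ui_{[i]}$, so (1) holds. Part (2) follows from \eqref{Xi} for $w=\omega_i^k$, because $\Delta(B_i)-1\otimes F_i$ has degrees $0$ and $\alpha_i$.

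For (3), let $H\in\cH$ and $j\in\I_0$. Let $Z$ be the part of $\Delta(H)$ in which the coefficient of $\alpha_j$ takes its least value $p$. Since $\bT_{\omega_j}$ fixes $H$, formula \eqref{Xi} gives $Z=(\bT_{\omega_j}\otimes T_{\omega_j})(Z)$. But $T_{\omega_j}$ shifts every affine degree in $Z$ by $-p\delta$, and $Z$ is a finite sum. So $p=0$. Hence all degrees in $\Delta(H)$ lie in $Q_+$. By (1), the degree zero part of $\Delta(\Theta_i(z))$ is that of $\Delta_{[i]}(\Theta_i(z))$, which is given by the rank one case.
\end{proof}

\begin{cor}\label{cor:tensor}
Let $M$ be a $\Ui$-module and $V$ a $\U$-module.
\begin{enumerate}
\item The weights of $M\otimes V$, counted with multiplicity, are the products $m(z)\Psi(z)\Psi(z^{-1})$, where $m$ is a weight of $M$ and $\Psi$ is an $\ell$-weight of $V$.
\item The $\Ui_{[i]}$-modules $M\otimes V$ defined by $\Delta$ and by $\Delta_{[i]}$ have the same composition factors. If $V$ is simple with highest weight vector $v$, the two actions agree on $M\otimes\U_{[i]}v$.
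\item If $M$ is integral, so is $M\otimes V$. In particular, every subquotient of a restricted $\U$-module is integral.
\item Let $V$ be simple. Then $V=\Ui v$, and every nonzero submodule of $M\otimes V$ projects nontrivially to $M\otimes V_{\mathrm{low}}$, where $V_{\mathrm{low}}$ is the lowest weight line.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from parts (3) and (1) of Proposition \ref{pro:comp}.

In (3), the condition on weights follows from (1). By (2), the condition on eigenvalues may be checked in rank one. There it reduces to the case where a generator $B$ acts on $M$ by a scalar $\varkappa[k]$, and $V$ is the two dimensional $U_q(\mathfrak{sl}_2)$-module. On $V$, the operator $\varkappa[k]K^{-1}+B$ has trace $\varkappa[k][2]$ and determinant $\varkappa^2([k]^2-1)$. Its eigenvalues are therefore $\varkappa[k\pm1]$. The trivial module is integral, with weight $1$ by \eqref{AiAi}.

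For (4), note that the operators $x^-_{i,k}$ on $V$ satisfy a linear recurrence in $k$, so those with $k\geq0$ span all of them. Proposition \ref{pro:comp}(2) now gives $V=\Ui v$, by induction on the depth of a weight below the highest one. Next, take a nonzero vector in a submodule of $M\otimes V$, and consider its component of greatest depth. Unless this component lies in $M\otimes V_{\mathrm{low}}$, some $1\otimes x^-_{i,k}$ with $k\geq0$ does not kill it. Applying $A_{i,-k}$ then produces a vector of greater depth.
\end{proof}

\section{Words and strings}\label{sec:strings}

\subsection{Letters}
Fix a $\Ui$-module $X$. The kernel of the map $f\mapsto A_i[f]\in\operatorname{End}X$ is nonzero. By \eqref{HA}, it is stable under the algebra generated by the $t^k-t^{-k}$, and this algebra contains the ideal $(t^2-1)$. So the map factors through a finite dimensional quotient ring of $\C[t^{\pm1}]$. By the Chinese remainder theorem, it is a finite sum of maps defined on the completed local rings at points $a\in\C^\times$. We call the summand at $a$ the \emph{letter} $(i,a)$. By \eqref{HA}, it sends $X_m$ to $X_{m\bA_{i,a}}$.

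A \emph{word} $\bw=l_1\cdots l_k$ in the letters $l_r=(i_r,a_r)$ defines an operator $\bw[f]$ for every formal power series $f(t_1,\dots,t_k)$ at $(a_1,\dots,a_k)$. We also write $\bw$ for the span of these operators. For a string $S$ at node $i$, let $A_S$ be the word formed by the letters $(i,a)$, $a\in S$, in the order in which the start of $S$ is rightmost and the end is leftmost.

We work \emph{modulo shorter words}. This means modulo the spaces $\bw'\cH$, where $\bw'$ has fewer letters than the word under consideration and involves no new nodes. By \eqref{HA}, elements of $\cH$ can be moved to the right, so such congruences may be applied to subwords.

We say that $l=(i,a)$ is \emph{bound} to $l'=(j,a')$ if $b_{ij}\neq0$ and $a=q^{b_{ij}}a'$. Let $t,t'$ be the variables attached to $l,l'$. For $l\neq l'$, relations \eqref{AiAj}--\eqref{AiAi} give
\begin{equation}\label{swap}
ll'[(t-q^{b_{ij}}t')f]\equiv l'l[(q^{b_{ij}}t-t')f].
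\end{equation}
Hence \emph{if $l$ is not bound to $l'$, then $ll'$ may be replaced by $l'l$}. For equal letters, \eqref{AiAi} gives
\begin{equation}\label{equal}
ll[(t_1-q_i^2t_2)f]\equiv0\qquad\text{for symmetric }f.
\end{equation}
Here $t_1-q_i^2t_2$ is invertible.

\subsection{Extracting a string}
We first treat two basic words.

\begin{lem}\label{lem:wheel}
Modulo shorter words, each of the following words lies in the span of its permutations with a different leftmost letter:
\begin{enumerate}
\item $z_2z_1z_1$, where $z_1=(i,a)$ and $z_2=(i,q_i^2a)$;
\item $z_n\cdots z_1y$, where $y=(j,c)$ with $j$ adjacent to $i$, $n=1-b_{ij}/d_i$ and $z_k=(i,q^{b_{ij}}q_i^{2k-2}c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every test function can be written as $(t_2-q_i^2t_3)\bigl(f_1+(t_1-q_i^2t_2)f_2\bigr)$, with $f_1,f_2$ symmetric in $t_2,t_3$. Apply \eqref{equal} to the first summand and \eqref{swap} to the second.

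(2) Take $g$ in \eqref{Serre} to be supported at $c$, and expand each $A_{i,0}$ into letters. This writes \eqref{Serre} as a sum of terms $\Sigma_D[g]$, where the multiset $D$ consists of $y$ and $n$ letters at node $i$. Let $D_0=\{y,z_1,\dots,z_n\}$. We claim that $\Sigma_D[g]\equiv0$ for $D\neq D_0$.

Let $R$ be the ring of formal power series at $D$ which are symmetric in the variables of equal letters. Let $E$ be the $R$-module of formal words on $D$ with test functions, modulo \eqref{swap} and \eqref{equal}. A cycle of the relation ``is bound to'' has to pass through $y$, and hence through all of $D_0$. So $D$ has no cycle. Order $D$ so that equal letters are adjacent, and every letter is to the left of those to which it is bound. By \eqref{swap}, every word can be brought into this order. By \eqref{equal}, $E$ is then a quotient of the sign component of the ring of test functions, so it is a cyclic $R$-module. The shuffle map
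\[
l_1\cdots l_k[f]\longmapsto\operatorname{Sym}\Bigl(f\prod_{r<s}\frac{q^{b_{i_ri_s}}t_r-t_s}{t_r-t_s}\Bigr)
\]
is a nonzero $R$-linear map from $E$ to the fraction field of $R$, and is therefore injective. It annihilates the Serre elements \cite{FO,En}. This proves the claim. It follows that $\Sigma_{D_0}[g]\equiv0$ as well.

Now work also modulo the permutations of $D_0$ whose leftmost letter is not $z_n$. Let $\bw_0=z_n\cdots z_1y$. Any other permutation with leftmost letter $z_n$ has the form $z_n\cdots z_{k+1}y'\cdots$, where $1\leq k<n$ and $y'\neq z_k$. None of $z_{k+1},\dots,z_n$ is bound to $y'$. So $y'$ can be moved to the left end, and the permutation vanishes. The relation $\Sigma_{D_0}[g]\equiv0$ thus says that $\bw_0[g]$ vanishes for every function $g$ of the variable of $y$. By \eqref{swap}, $\bw_0[f]$ also vanishes if $f$ is divisible by the factor $t-q^bt'$ attached to two neighbouring letters of $\bw_0$. Modulo these factors, every test function is a function of the variable of $y$. So $\bw_0$ vanishes.
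\end{proof}

\begin{pro}\label{pro:string}
Let $\bw$ be a word, and $(i,a)$ one of its letters.
\begin{enumerate}
\item Suppose that $(i,a)$ maximizes $\ell(a)+d_i$. Modulo shorter words, $\bw$ lies in the span of its permutations of the form $\bw'A_S$, where $S$ is a string at node $i$ ending at $a$.
\item Suppose that $(i,a)$ minimizes $\ell(a)-d_i$. Modulo shorter words, $\bw$ lies in the span of its permutations of the form $A_S\bw'$, where $S$ is a string at node $i$ starting at $a$.
\end{enumerate}
\end{pro}

\begin{proof}
The relations used above are invariant under reversing words and inverting all variables. So it suffices to prove (1). We use induction on the number of letters to the right of the rightmost occurrence of $(i,a)$.

Let $A_S=z_p\cdots z_1$ be the longest subword of this form whose leftmost letter $z_p$ is that occurrence. If no letter stands to its right, we are done. Otherwise, let $y=(j,c)$ be the next letter. It suffices to rewrite $z_p\cdots z_1y$ in terms of permutations in which $(i,a)$ occurs further to the right. If no $z_r$ is bound to $y$, we move $y$ to the left end.

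Suppose that $z_r$ is bound to $y$. Then $r$ is unique, and we can move $y$ to the left past $z_1,\dots,z_{r-1}$. If $j=i$, then $r\geq2$ by the maximality of $S$, and $y=z_{r-1}$. In this case we have produced the subword $z_rz_{r-1}z_{r-1}$ of Lemma \ref{lem:wheel}(1), and we put $s=r$.

If $j\neq i$, then $z_r=(i,q^{b_{ij}}c)$. Since $-b_{ij}=\max(d_i,d_j)<d_i+d_j$, the hypothesis gives
\[
\ell(q^{-b_{ij}}c)<\ell(c)+d_j+d_i\leq\ell(a)+2d_i.
\]
As $q^{-b_{ij}}c\in q_i^{2\Z}a$, it follows that $(i,q^{-b_{ij}}c)$ is a letter $z_s$ of $S$. In this case we have produced the subword $z_s\cdots z_ry$ of Lemma \ref{lem:wheel}(2).

In both cases, the lemma replaces the subword by permutations with leftmost letter $y'\neq z_s$. None of $z_{s+1},\dots,z_p$ is bound to $y'$. So $y'$ can be moved to the left of $z_p$, as required.
\end{proof}

\begin{rem}\label{rem:U}
The elements $x_i^-[t^r]=x^-_{i,-r}$ satisfy the same relations, without shorter terms. Hence Proposition \ref{pro:string} also holds for their letters on a $\U$-module. Such a letter $(i,a)$ multiplies the eigenvalue of $\phi^-(z^{-1})\phi^+(z)$ by $\bA_{i,a}$. In this setting, the change of $\ell$-weight caused by a word determines its multiset of letters \cite{FR}.
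\end{rem}

\section{Highest weights}\label{sec:hw}

Define the \emph{size} of a letter $(i,a)$ to be $|\ell(a)|+d_i$. Let $(i,a)$ be a letter of maximal size in a word. If $\ell(a)\geq0$, then Proposition \ref{pro:string}(1) applies to it. The strings which arise are positive or symmetric, because all their letters occur in the word. Similarly, if $\ell(a)\leq0$, then Proposition \ref{pro:string}(2) applies, and the strings which arise are negative or symmetric.

\begin{lem}\label{lem:span}
Let $T\subset X$ be a subspace which is stable under $\cH$ and under $A_S$ for symmetric $S$, and is killed by $A_S$ for positive $S$. Then $\Ui T$ is the sum of the spaces $A_{S_1}\cdots A_{S_k}T$, where $k\geq0$ and all $S_r$ are negative.
\end{lem}

\begin{proof}
We show that $\bw T$ lies in this sum, by induction on the length of $\bw$. If some letter $(i,a)$ of maximal size has $\ell(a)\geq0$, we replace $\bw$ by words $\bw'A_S$ with $A_ST\subset T$. Otherwise we replace $\bw$ by words $A_S\bw'$. In the second case $S$ cannot be symmetric, since its end would be a letter of maximal size with $\ell\geq0$. In both cases the inductive hypothesis applies to $\bw'$.
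\end{proof}

Let $m$ be a weight of $X$ such that all other weights have the form $m\mathbf a$ with $\hgt\mathbf a\leq0$. For $J\subset\I_0$, let $\Ui_J$ be the algebra generated by $\cH$ and the $\Ui_{[j]}$ with $j\in J$. The projection $1_m$ onto $X_m$ lies in the image of $\cH$. Put
\[
N_J=1_m\Ui_J1_m\subset\operatorname{End}X_m,\qquad N_j=N_{\{j\}},\qquad N=N_{\I_0}.
\]
Call a word \emph{neutral} if it preserves weights. The algebra $N_J$ is spanned by the spaces $\bw\cH$, where $\bw$ is a neutral word on the nodes in $J$.

\begin{pro}\label{pro:factor}
If $j\notin J$, then $N_{J\cup\{j\}}=N_jN_J$.
\end{pro}

\begin{proof}
We show by induction on length that a neutral word $\bw$ on $J\cup\{j\}$ acts on $X_m$ by elements of $N_jN_J$. Shorter words which appear along the way may be assumed neutral, by composing with $1_m$. Let $(i,a)$ be a letter of maximal size. By \eqref{neutral}, the letter $(i,a^{-1})$ also occurs in $\bw$. So both parts of Proposition \ref{pro:string} are available at node $i$.

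If $i\in J$, replace $\bw$ by words $\bw'A_S$. Those with positive $S$ kill $X_m$. If $S$ is symmetric, then $A_S$ acts by elements of $N_J$, and $\bw'$ is neutral.

If $i=j$, replace $\bw$ by words $A_S\bw'$. If $S$ is negative, then $\bw'$ raises the height and kills $X_m$. If $S$ is symmetric, then $A_S$ acts by elements of $N_j$, and $\bw'$ is neutral. In both cases we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $M$ is simple, the ratio of any two weights is a monomial in the $\bA_{i,a}$. Choose a weight $m$ of maximal height. Lemma \ref{lem:span} applies to $T=M_m$, and $\Ui T=M$. So the other weights have the stated form. They have strictly smaller height, which gives uniqueness. Finally, $M_m$ is a simple $N$-module, so $N=\operatorname{End}M_m$. By Proposition \ref{pro:factor}, $N$ is the product of the $N_i$, taken in any order.
\end{proof}

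We now construct modules with prescribed highest weight.

\begin{pro}\label{pro:standard}
Let $\bS$ be a multiset of negative strings, and $m=\prod_{S\in\bS}\bY_S$. Then $V(\bS)_m=\C v$, and all other weights of $V(\bS)$ have the form $m\bA_{S_1}\cdots\bA_{S_k}$ with negative $S_r$. The $\Ui$-module $V(\bS)$ has a unique simple quotient $L(\bS)$. It is integral, with highest weight $m$.
\end{pro}

\begin{proof}
Use the letters of Remark \ref{rem:U}. Suppose that the word of a string $S$ at node $i$ does not kill $v$. The module $\U_{[i]}v$ is a subquotient of the tensor product of the rank one modules attached to the strings of $\bS$ at node $i$. Hence $S$ is a disjoint union of initial segments of these strings. All such segments are negative, so $\hgt\bA_S<0$, and $S$ is negative.

The proof of Lemma \ref{lem:span} now shows that $V(\bS)$ is spanned by products of negative strings applied to $v$. The statement about weights follows from Corollary \ref{cor:tensor}(1) and Proposition \ref{pro:comp}(3). By Corollary \ref{cor:tensor}(4), a $\Ui$-submodule is proper exactly when $m$ is not one of its weights. So there is a unique maximal submodule. Integrality is Corollary \ref{cor:tensor}(3).
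\end{proof}

\section{Antidominant modules in rank one}\label{sec:rank1}

In this section $\g=\mathfrak{sl}_2$, and we omit the node from the notation. The algebra $\Ui$ is generated by $B_1=A_0$ and $B_0=\pm A_{-1}$. We use the following result.

\begin{thm}[Ito--Terwilliger \cite{IT}]\label{thm:IT}
Every simple $\Ui$-module on which $B_0$ and $B_1$ are diagonalizable is isomorphic to $\xi\otimes V(S_1)\otimes\cdots\otimes V(S_k)$, for a one dimensional $\Ui$-module $\xi$ and strings $S_1,\dots,S_k$.
\end{thm}

In \cite{IT} these modules are realized through the augmented tridiagonal algebra. We have stated the theorem for the coideal embeddings, as in the introduction to \cite{AV}. Tensoring with $\xi$ amounts to a choice of the parameters $\mathbf s$ of the embedding.

\begin{lem}\label{lem:diag}
The generators $B_0$ and $B_1$ are diagonalizable on a simple integral module.
\end{lem}

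\begin{proof}
Let $B_1u=\varkappa[k]u$. The $q$-Dolan--Grady relation says that $B_0u$ is killed by
\[
(B_1-\varkappa[k-2])(B_1-\varkappa[k])(B_1-\varkappa[k+2]).
\]
The three roots are distinct, so the sum of the eigenspaces of $B_1$ is a submodule. The same argument applies to $B_0$.
\end{proof}

\begin{lem}\label{lem:reflect}
The class of $\xi\otimes V(S_1)\otimes\cdots\otimes V(S_k)$ in the Grothendieck group is unchanged if the strings are permuted, or if some $S_r$ is replaced by $S_r^{-1}$.
\end{lem}

\begin{proof}
The class of a two dimensional module is determined by the traces of $B_0$, $B_1$, $B_0^2$, $B_1^2$ and $B_0B_1$. On $\xi\otimes V_a$, the first four do not depend on $a$. By \eqref{AiAi} with $r=s=-1$, the last one is determined by the weights, which are $\xi(\Theta)\bY_a$ and $\xi(\Theta)\bY_{a^{-1}}$. Hence $[V_a]-[V_{a^{-1}}]$ annihilates $[\xi]$. The lemma follows, because the Grothendieck ring of $\U$ is commutative, and its automorphism $[V_a]\mapsto[V_{a^{-1}}]$ sends $[V(S)]$ to $[V(S^{-1})]$.
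\end{proof}

\begin{lem}\label{lem:xi}
Let $\xi$ be a one dimensional module whose weight is a monomial in the $\bY_a$.
\begin{enumerate}
\item There are integers $l_+,l_-\geq0$ such that
\[
\xi(\Theta)=\prod_{\epsilon=\pm}\frac{\br{\epsilon q^{2l_\epsilon}}}{\br{\epsilon}}=\prod_{\epsilon=\pm}\ \prod_{0\leq k<l_\epsilon}\bY_{\epsilon q^{2k}}.
\]
If $l_+=l_-=0$, then $\xi$ is trivial.
\item Suppose that $l_\epsilon\geq1$, and put $c=\epsilon q^{2l_\epsilon}$. If a string $S$ contains $c^{-1}$ but not $q^{-2}c$, then $\xi\otimes V(S)$ is reducible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{HA}, $\xi(A_r)$ depends only on the parity of $r$. By \eqref{AiAi}, so does $u_r=\xi(\vartheta_r+\vartheta_{-r})$. More precisely, $u_0$ and $u_1$ are nonzero multiples of $\xi(A_0)\xi(A_1)$ and $\xi(A_0)^2+\xi(A_1)^2$, respectively. Since $\vartheta_{-1}=1$ and $\vartheta_r=0$ for $r<-1$, we get
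\[
\xi(\Theta(z))=1+\frac{\frac12u_0z(1+z^2)+u_1z^2}{(1-z^2)^2}=\frac{\br{c_+}\br{c_-}}{\br1\br{-1}}
\]
for some $c_\pm\in\C^\times$. In a monomial in the $\bY_a$, the exponents of the factors $\br a$ with $a\in\epsilon q^{2\Z}$ add up to zero. So we may assume that $c_\epsilon=\epsilon q^{2l_\epsilon}$ with $l_\epsilon\geq0$. If $\xi(\Theta)=1$, then $u_0=u_1=0$, and $\xi$ is trivial.

(2) The weights of $\xi\otimes V(S)$ are the $\xi(\Theta)\bY_S\bA_I$, where $I$ runs through the initial segments of $S$, including the empty one. Let $W'$ (resp.\ $W''$) be the sum of the weight spaces with $c^{-1}\notin I$ (resp.\ $c^{-1}\in I$). As $c\notin S$, these spaces have no weight in common, by \eqref{neutral}. Let $m'$ correspond to the longest $I$ not containing $c^{-1}$, and put $m''=m'\bA_{c^{-1}}$.

The string $S$ ends before $q^{-2}c$. So it contains the inverse of none of its elements up to and including $q^2c^{-1}$. By \eqref{neutral}, this has three consequences. The weights $m'$ and $m''$ have multiplicity one. The monomial $m'\bA_c$ is not a weight. The only letters connecting $W'$ and $W''$ are $c^{-1}$, from $m'$ to $m''$, and $c$, from $m''$ to $m'$.

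If $S$ starts at $a$ and ends at $a'$, then
\[
m'=\xi(\Theta)\,\frac{\br{q^2a'}\br{q^{-2}a}}{\br c\br{q^2c}}.
\]
By (1), this rational function is regular at $z=c$. Since $m'(z)=m'(z^{-1})$, relation \eqref{AiAi} says that $AA[(t_1-q^2t_2)(f(t_1,t_2)+f(t_2,t_1))]$ acts on the line of weight $m'$ by a fixed multiple of
\[
\sum_{z\in\C^\times}\operatorname{Res}\,(z^{-1}-z)\,m'(z)\,f(z,z^{-1})\,\frac{dz}z.
\]
For $f$ supported at $(c,c^{-1})$, this sum vanishes. The letter $c$ kills the line of weight $m'$, and $t_1-q^2t_2$ is invertible at $(c,c^{-1})$. So every composite $m'\to m''\to m'$ is zero. As both weight spaces are lines, one of the two connecting letters acts by zero. Hence $W'$ or $W''$ is a submodule.
\end{proof}

\begin{pro}\label{pro:rank1}
Let $L$ be a simple integral module with antidominant highest weight $m$. Then $L$ is the restriction of $V(\bS)$, for a multiset $\bS$ of negative strings. In particular, $\dim L_m=1$.
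\end{pro}

\begin{proof}
By Theorem \ref{thm:IT} and Lemmas \ref{lem:diag}--\ref{lem:reflect}, we have $L\cong\xi\otimes\bigotimes_{S\in\bS}V(S)$, where no string in $\bS$ is positive. Initial segments of such strings have nonpositive height, so $m=\xi(\Theta)\prod_S\bY_S$. In particular, Lemma \ref{lem:xi} applies to $\xi$. Since $L$ is simple, Lemma \ref{lem:reflect} shows that no two strings in $\bS$ are linked, and that each $\xi\otimes V(S)$ is simple.

Let $a=\pm q^k$ with $k\geq0$. The exponent of $\bY_a$ in $\bY_S$ is $-1$ if $S$ contains $q^{-2}a^{-1}$ but not $a$, and is nonnegative otherwise. Its exponent in $\xi(\Theta)$ is nonnegative. Since $m$ is antidominant, we obtain:
\begin{quote}
$(*)$ If $\bY_a$ has positive exponent in $\xi(\Theta)$ or in some $\bY_S$, then some $S'\in\bS$ contains $q^{-2}a^{-1}$ but not $a$.
\end{quote}
If $\bS$ contains a symmetric string $S=\{a^{-1},\dots,a\}$, then $(*)$ gives a string linked with $S$. This is impossible. If $l_\epsilon\geq1$, then $(*)$ for $a=q^{-2}c$ gives a string as in Lemma \ref{lem:xi}(2). This is also impossible. So all the strings are negative and $\xi$ is trivial. Finally, $\bigotimes_SV(S)$ is simple over $\Ui$, hence over $\U$, and so equals $V(\bS)$.
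\end{proof}

\section{Classification in the antidominant range}\label{sec:class}

We return to an arbitrary $\g$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $M$ be a simple integral module with antidominant highest weight $m$.

\emph{Rank one constituents.} Fix $i\in\I_0$. By \eqref{HA}, for each $j$ and $k$, a suitable difference $H_{j,k}-\lambda H_{i,k}$ commutes with $\Ui_{[i]}$. So $\Ui_{\{i\}}$ is generated by $\Ui_{[i]}$ and central elements of $\Ui_{\{i\}}$ lying in $\cH$. Let $Y$ be a composition factor of $M$ over $\Ui_{\{i\}}$ with $Y_m\neq0$. Then $Y$ is a simple integral $\Ui_{[i]}$-module with highest weight $m_i$, and the central elements act by scalars determined by $m$. By Proposition \ref{pro:rank1}, $Y$ is the restriction of the simple $\U_{[i]}$-module attached to a multiset $\bS_i$ of negative strings, and $\dim Y_m=1$.

Choose one such multiset for each $Y$, and let $\mathcal S_i$ be the finite set so obtained. Let $\mathcal S$ be the set of unions $\bS=\bigsqcup_i\bS_i$ with $\bS_i\in\mathcal S_i$. By Proposition \ref{pro:standard}, we may apply Proposition \ref{pro:factor} to
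\[
X=M\oplus\bigoplus_{\bS\in\mathcal S}V(\bS).
\]
The algebra $N$ acts on the line $V(\bS)_m$ by a character $\chi_\bS$. By Corollary \ref{cor:tensor}(2), the $\Ui_{\{i\}}$-submodule of $V(\bS)$ generated by this line is the module $Y$ attached to $\bS_i$. Hence the restriction of $\chi_\bS$ to $N_i$ depends only on $\bS_i$, and every composition factor of $M_m$ over $N_i$ is one of these restrictions.

\emph{Induction on the nodes.} We claim that, for all $J\subset\I_0$, every composition factor of $M_m$ over $N_J$ is the restriction of some $\chi_\bS$. We have just proved this for $|J|=1$. Assume it for $J$, let $j\notin J$, and let $T$ be a composition factor of $M_m$ over $N_{J\cup\{j\}}$.

By induction, $T$ contains a nonzero vector $u$ on which $N_J$ acts by some $\chi_{\bS'}$. Proposition \ref{pro:factor} gives $T=N_jN_Ju=N_ju$. The $N_j$-module $T$ has a one dimensional quotient $\varphi\colon T\to\C$, on which $N_j$ acts by some $\chi_{\bS''}$. Choose $\bS\in\mathcal S$ which agrees with $\bS'$ on $J$ and with $\bS''$ at $j$. Since $N_J$ is the product of the $N_i$ with $i\in J$, the character $\chi_\bS$ agrees with $\chi_{\bS'}$ on $N_J$. For $x\in N_j$ and $y\in N_J$, we therefore have
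\[
\varphi(xyu)=\chi_\bS(x)\chi_\bS(y)\varphi(u)=\chi_\bS(xy)\varphi(u).
\]
So $\varphi(nu)=\chi_\bS(n)\varphi(u)$ for all $n\in N_{J\cup\{j\}}$. As $u$ generates $T$, the map $\varphi$ is a nonzero homomorphism of $N_{J\cup\{j\}}$-modules from $T$ to $\chi_\bS$. Since $T$ is simple, the claim follows.

\emph{The bijection.} Taking $J=\I_0$, we find that the simple $N$-module $M_m$ is some $\chi_\bS$. The modules $M$ and $L(\bS)$ are simple over the image of $\Ui$ in $\operatorname{End}X$, and the idempotent $1_m$ cuts out isomorphic nonzero $N$-modules from them. Hence $M\cong L(\bS)$ and $\dim M_m=1$.

Conversely, take any tuple $(Y_i)$ of simple integral $\Ui_{[i]}$-modules with highest weights $m_i$. Choose multisets $\bS_i$ for them by Proposition \ref{pro:rank1}, and let $\bS$ be their union. By Corollary \ref{cor:tensor}(2), the module $\Ui_{[i]}L(\bS)_m$ is a nonzero quotient of $Y_i$, so it equals $Y_i$. Thus the map in the theorem is well defined and surjective. It is injective because the multisets in the first part of the proof can be chosen once and for all, one for each isomorphism class of $Y$.

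\emph{Boundary $q$-characters.} By Lemma \ref{lem:span} and \eqref{neutral}, $Y_i$ is the sum of the weight spaces $M_{m\mathbf a}$ for which $\mathbf a$ is a monomial in the $\bA_{i,a}$. So the boundary $q$-character of $M$ determines that of $Y_i$. By Lemma \ref{lem:reflect}, the class of $Y_i$ is the restriction of a polynomial in the rank one classes $[V_a]$ with $\ell(a)\geq0$. Their boundary $q$-characters $\bY_a+\bY_{a^{-1}}$ are algebraically independent. Indeed, the variable $\bY_a$ does not occur in $\bY_{a'}+\bY_{a'^{-1}}$ if $a'\neq a$ and $0\leq\ell(a')\leq\ell(a)$. Hence the boundary $q$-character of $Y_i$ determines the polynomial, and therefore $Y_i$.
\end{proof}

\section{Application: the subrepresentation theorem}\label{sec:sub}

Let $\sigma$ be the automorphism of $\U$ given by
\[
x^\pm_{i,r}\mapsto x^\mp_{i,-r},\qquad h_{i,r}\mapsto-h_{i,-r},\qquad K_i\mapsto K_i^{-1}.
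\]
It fixes $\phi_i^-(z^{-1})\phi_i^+(z)$. So the twist $V^\sigma$ of a simple $\U$-module $V$ has the same boundary $q$-character as $V$. The highest weight line of $V$ is the lowest weight line of $V^\sigma$.

\begin{pro}\label{pro:translate}
Let $M$ be a simple integral $\Ui$-module. There is a simple $\U$-module $V$ such that every simple submodule of $M\otimes V$ has antidominant highest weight.
\end{pro}

\begin{proof}
Let $\bS$ be a multiset of negative strings, to be chosen below. Put $V=V(\bS)^\sigma$ and $\mu=\prod_{S\in\bS}\bY_S$. Let $L\subset M\otimes V$ be a simple submodule, with highest weight $m$.

By Proposition \ref{pro:comp}(3), the projection to $M\otimes V_{\mathrm{low}}$ is a map of $\cH$-modules. By Corollary \ref{cor:tensor}(4), $L$ therefore has a weight $m'\mu$, where $m'$ is a weight of $M$. On the other hand, Corollary \ref{cor:tensor}(1) and Proposition \ref{pro:standard} give
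\[
m=m''\mu\,\bA_{S_1}\cdots\bA_{S_k},
\]
where $m''$ is a weight of $M$ and the $S_r$ are negative. Let $h$ be the largest height of a ratio of two weights of $M$. Since $\hgt(m/m'\mu)\geq0$, the centres $c_r$ of the $S_r$ satisfy
\[
\sum_{r=1}^k|S_r|\,|\ell(c_r)|\leq h.
\]
Each $|\ell(c_r)|$ is at least $\frac14$. So the total number of letters in the $S_r$, and the values of $|\ell|$ on them, are bounded in terms of $h$ alone.

Antidominance concerns the exponents of the $\bY_{i,a}$ with $a\in\pm q_i^{\Z_{\geq0}}$. Only letters with spectral parameter in $\pm q^\Z$ affect these exponents, and finitely many such letters have bounded $|\ell|$. Hence there are a finite set $F$ of such pairs $(i,a)$ and an integer $p$, \emph{both independent of $\bS$}, with the following property. In $m/\mu$, the exponent of $\bY_{i,a}$ is at most $p$ if $(i,a)\in F$, and is zero for the other pairs with $a\in\pm q_i^{\Z_{\geq0}}$.

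Now let $\bS$ consist of $p$ copies of the negative string $\{q_i^{-2}a^{-1}\}$ at node $i$, for each $(i,a)\in F$. Then $\mu=\prod_{(i,a)\in F}\bY_{i,a}^{-p}$, and $m$ is antidominant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Assume (1). Choose $V$ as in Proposition \ref{pro:translate}, and a simple submodule $L\subset M\otimes V$. It is integral by Corollary \ref{cor:tensor}(3). By Theorem \ref{thmB}, it is a quotient of a simple $\U$-module $V_1$. For the appropriate dual $V_2$ of $V$, we have
\[
\operatorname{Hom}_{\Ui}(V_1\otimes V_2,M)\cong\operatorname{Hom}_{\Ui}(V_1,M\otimes V)\neq0.
\]
Since $M$ is simple, (2) follows.

Every simple $\U$-module is a subquotient of a tensor product of fundamental modules \cite{CP94}, so (2) implies (4). Each of (3) and (4) implies (1), by Corollary \ref{cor:tensor}(3).

It remains to show that (2) implies (3). The algebra $\U$ has an involutive anti-automorphism which fixes $K_i$ and exchanges $F_i$ with $-q_i^{-2}E_iK_i^{-1}$. It fixes every $B_i$. It therefore defines dualities $X\mapsto X^\vee$ on $\U$-modules and on $\Ui$-modules, which commute with restriction. If (2) holds, then $M^\vee$ is a submodule of $(V_1\otimes V_2)^\vee$, and so is integral. By the first paragraph, $M^\vee$ is a quotient of a $\U$-module $W$. Hence $M$ is a submodule of $W^\vee$.
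\end{proof}

We conclude with two examples which explain the form of Theorem \ref{thmB}.

\begin{exam}\label{exam}
Let $\g=\mathfrak{sl}_2$. The module $V_{q^{-1}}$ has weights $1$ and $\bY_q$. If it were reducible, it would have a trivial composition factor, by Lemma \ref{lem:xi}(1). But $B_1$ acts on it with eigenvalues $\pm\varkappa$. So $V_{q^{-1}}$ is simple, and has the same highest weight as the trivial module. Thus the rank one modules in Theorem \ref{thmB} carry more information than $m$.

Let $\g=\mathfrak{sl}_3$, and let $M$ be the vector representation attached to the string $\{1\}$ at node $1$. It is already simple over the subalgebra generated by $B_1$ and $B_2$. Its boundary $q$-character is $2\bY_{1,1}+\bY_{2,q}$. The highest weight $\bY_{1,1}$ has multiplicity two, so antidominance cannot be omitted from Theorem \ref{thmB}.
\end{exam}

\end{document}
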